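\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=8mm,label=\rm{(\roman*)}}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{\overline{k}}
\newcommand{\git}{/\!\!/}
\newcommand{\Ecox}{E_{\mathrm{cox}}}
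\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inn}{inn}

\title{Rational orbits on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the symmetric spaces, over a field of characteristic zero, for which the Kottwitz--Steinberg theorem on rational conjugacy classes holds. For quasi-split involutions we also compute the obstruction that remains once pure inner forms are allowed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over a field $k$ of characteristic zero, let $\theta$ be an involution of $G$ defined over $k$, and let $H=G^\theta$. The group $H$ acts on the \emph{symmetric space} $X=G/H$, and its closed orbits are parametrized by the quotient $\pi\colon X\to\Q=X\git H$. The $k$-points of $\Q$ are the closed orbits defined over $k$, but such an orbit need not contain a $k$-point.

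When $X$ is a group, the closed orbits are its semisimple conjugacy classes. If this group is quasi-split and its derived group is simply-connected, then every class defined over $k$ has a $k$-point, by Steinberg \cite{Ste65} and Kottwitz \cite{Kot82}. This theorem is a basic ingredient in the stabilization of the trace formula. In order to stabilize relative trace formulas, Leslie \cite{Les24} constructed endoscopic symmetric spaces and a matching of the quotients $\Q$. He points out that $\Q(k)$ cannot in general be described through $X(k)$ alone, and he passes to the stack $[X/H]$, that is, to all the \emph{pure inner forms} of $X$ (see \S~\ref{subsec:types}). This leaves open the relative Kottwitz--Steinberg problem: when does every rational orbit have a rational point, in $X$ or in a pure inner form of $X$?

Write $\g=\h\oplus\p$ for the decomposition of the Lie algebra of $G$ under $\theta$. Our first result answers the question for $X$ itself, for every involution and in the generality of Kottwitz's theorem (Prop.~\ref{prop:types} and Th.~\ref{th:nilpotent}):

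\begin{theorem}\label{th:A}
Assume that the derived group of $G$ is simply-connected. The following conditions are equivalent:
\begin{enumerate}
\item for every extension $K/k$, every closed $H$-orbit of $X$ defined over $K$ has a $K$-point;
\item the morphism $\pi$ has a rational section over $k$;
\item $\p$ contains a regular nilpotent element defined over $k$.
\end{enumerate}
\end{theorem}

Our second result deals with pure inner forms when $\theta$ is \emph{quasi-split}, which means that the centralizer of a maximal $\theta$-split torus is a torus. This is a condition over $\kb$, and it does not restrict the $k$-form of $G$. In Def.~\ref{def:Delta} we attach to $(G,\theta)$ a cohomology class $\Delta$, with coefficients in the center of $G$, which generalizes the Tits class.

\begin{theorem}\label{th:B}
Assume moreover that $\theta$ is quasi-split. A regular point $a\in\Q(K)$, with stabilizer $M_a$, comes from a $K$-point of a pure inner form of $X$ if and only if the image of $\Delta$ in $H^2(K,M_a)$ vanishes.

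If $G$ is semisimple, then the following conditions are equivalent:
\begin{enumerate}
\item for every $K/k$, every point of $\Q(K)$ comes from some pure inner form over $K$;
\item the generic point of $\Q$ comes from some pure inner form over $k(\Q)$;
\item $\Delta=0$;
\item a single pure inner form of $X$ over $k$ satisfies the conditions of Th.~\ref{th:A}.
\end{enumerate}
\end{theorem}

\begin{remark}
The second part of Th.~\ref{th:B} becomes false if either $\theta$ is not quasi-split or $G$ is not semisimple; see Example~\ref{ex:sharp}.
\end{remark}

\begin{remark}
The main point in both theorems is the necessity of the criterion. We obtain it by testing one torus over $k((t))$, whose monodromy is a Coxeter element. Lem.~\ref{lem:building} is the only place where Bruhat--Tits theory is used.
\end{remark}

These results are related to earlier work as follows.
\begin{itemize}[leftmargin=4mm]
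\item Gille \cite{Gil04} and Raghunathan \cite{Rag04} proved that a quasi-split group has maximal tori of all types. Th.~\ref{th:nilpotent} extends this to symmetric spaces and proves the converse. For groups the converse is immediate from the trivial type, but for symmetric spaces it is not (Example~\ref{ex2}).
\item Kostant sections are a standard source of rational orbits in representations; see \cite{Tho13}. Bhargava, Gross and Wang \cite{BGW15} attached to each invariant of a representation an obstruction in the $H^2$ of its stabilizer, and computed it in several cases. Th.~\ref{th:B} shows that on $X$ all these obstructions come from one class over $k$.
\item The image of the Tits class also governs the existence of a $k$-form of $X$ for a given $k$-form of $G$; see \cite{BG22,MJT21}. Here the form of $X$ is given, and the objects to be descended are points in its orbits.
\end{itemize}

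In \S~\ref{sec:background} we collect the facts that we need and translate the problem into a question about tori. We prove Th.~\ref{th:A} in \S~\ref{sec:existence} and Th.~\ref{th:B} in \S~\ref{sec:obstruction}.

\bigskip

\noindent\textbf{Convention.}
The field $k$ has characteristic zero, $K$ is an extension of $k$, and $\Gamma_K$ is its absolute Galois group. Cochains are continuous. We put $F=k((t))$. \textbf{The group $G$ is always connected reductive with simply-connected derived group.}

\section{Background on symmetric spaces and their tori}\label{sec:background}

\subsection{Closed orbits and invariants}\label{subsec:orbits}
Let $\tau(g)=g\theta(g)^{-1}$. We identify $X$ with the closed subvariety $\tau(G)$ of $G$, on which $H$ acts by conjugation. A torus of $G_{\kb}$ is \emph{$\theta$-split} if $\theta$ acts on it by inversion; it then lies in $X$. Maximality of such tori is always understood over the algebraic closure.

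We use the following results of Richardson \cite{Ric82}, valid over $\kb$. The maximal $\theta$-split tori $A$ are conjugate under $H$. The weights of $A$ on $\g$ form a root system, whose Weyl group is $N_H(A)/Z_H(A)=N_G(A)/Z_G(A)$, and $\Q$ is the quotient of $A$ by this group. An orbit is closed if and only if it consists of semisimple elements, if and only if it meets $A$. The semisimple part of $x\in X$ lies in $X$ and in the same fiber of $\pi$ as $x$. Finally, if $G$ is semisimple, then $\Q$ is an affine space, and $H$ is connected by \cite{Ste68}.

In particular, the closed orbit over $a\in\Q(K)$ has a $K$-point if and only if $a\in\pi(X(K))$.

Let $\chi\colon\p\to\cc=\p\git H$ be the quotient map. An element of $\p$ is \emph{regular} if its orbit has maximal dimension. An $\mathfrak{sl}_2$-triple $(e,h_e,e^-)$ is \emph{normal} if $e,e^-\in\p$. When $G$ is semisimple, Kostant and Rallis \cite{KR71} proved the following.
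\begin{itemize}[leftmargin=4mm]
\item The variety $\cc$ is the quotient of $\mathrm{Lie}(A)$ by the Weyl group.
\item The fiber $\chi^{-1}(0)$ consists of the nilpotent elements of $\p$, and the regular ones are dense in it. The morphism $\chi$ is smooth at every regular element.
\item The group $(G_{\mathrm{ad}})^\theta$ is transitive on the normal triples with $e$ regular.
\end{itemize}
We also use the graded Jacobson--Morozov theorem. Every non-zero nilpotent $e\in\p(K)$ belongs to a normal triple over $K$. If $e$ has weight $\beta$ for a split torus of $H$, then $e^-$ can be chosen of weight $-\beta$. The triple defines a cocharacter $\lambda$ of $H_K$ with $\lambda(z)e=z^2e$.

\begin{example}\label{ex1}
Let $q$ be a non-degenerate quadratic form of dimension $n\geq2$, let $G=\SL_n$, and let $\theta(g)$ be the inverse of the adjoint of $g$. Then $H=\mathrm{SO}(q)$, the space $X$ consists of the self-adjoint operators of determinant $1$, and $\pi$ is the characteristic polynomial. This involution is quasi-split.
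\end{example}

\subsection{Types of tori and pure inner forms}\label{subsec:types}
The group $H$ is transitive on the pairs formed by a maximal $\theta$-split torus and one of its Weyl chambers, and the stabilizer of a pair acts trivially on the torus. Identifying all these tori with one another gives a $k$-torus $\bA$, with Lie algebra $\ba$, and a finite \'etale $k$-group $W$ acting on it. We have $\Q=\bA/W$ and $\cc=\ba/W$ over $k$.

For $\xi\in H^1(K,H)$, twisting gives a pair $(G_\xi,\theta)$ over $K$ and a symmetric space $X_\xi$, called a \emph{pure inner form}. Twisting by $H$, or more generally by $(G_{\mathrm{ad}})^\theta$, does not change $\bA$, $W$, $\Q$ or $\cc$.

\begin{definition}
The \emph{type} of a maximal $\theta$-split torus $A$ defined over $K$ is the $W$-torsor $E$ of its Weyl chambers. We say that a $W$-torsor over $K$ \emph{occurs} if it is the type of a torus in $G_K$, and that it \emph{occurs weakly} if it is the type of a torus in some pure inner form over $K$. Likewise, $a\in\Q(K)$ \emph{lifts} if it comes from $X(K)$, and \emph{lifts weakly} if it comes from some $X_\xi(K)$.
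\end{definition}

A torus of type $E$ is isomorphic over $\Q$ to the twist $\bA_E$ of $\bA$ by $E$.

Call a point of $\bA$ or $\ba$ \emph{regular} if no root is trivial on it, and use the same word for its image in $\Q$ or $\cc$. The centralizer in $G$ of a regular element of $A$ is connected \cite{Ste68}, hence equal to $Z_G(A)$. So $W$ acts freely on regular points, and a regular element of $A$ lies in no other maximal $\theta$-split torus. The fiber $E_a\subseteq\bA$ over a regular $a\in\Q(K)$ is therefore a $W$-torsor, and
\begin{equation}\label{eq:regular}
a\text{ lifts}\iff E_a\text{ occurs}.
\end{equation}
Indeed, the torus containing a semisimple lift is defined over $K$ and has type $E_a$. Conversely, the inclusion $E_a\subseteq\bA$ is a $K$-point of $\bA_{E_a}$ over $a$. The equivalence \eqref{eq:regular} also holds with ``weakly'' on both sides, and for $\chi$ in place of $\pi$.

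\begin{proposition}\label{prop:types}
The following conditions are equivalent:
\begin{enumerate}
\item for every $K/k$, every point of $\Q(K)$ lifts;
\item the generic point of $\Q$ lifts;
\item for every $K/k$, every $W$-torsor over $K$ occurs.
\end{enumerate}
The same holds with ``weakly'' added to each condition.
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). The lift, together with the $H$-torsor in the weak case, spreads out over a dense open subset $U\subseteq\Q$ consisting of regular points. Let $E$ be a $W$-torsor over $K$. The torus $\bA_E$ is unirational, so it has a $K$-point whose image $a$ lies in $U$. Then $E_a\simeq E$, and (iii) follows from \eqref{eq:regular}.

To deduce (i) from (iii), it suffices to show that every $a\in\Q(K)$ comes from a $K$-point of some $\bA_E$. Choose $u\in\bA(\overline K)$ over $a$. We claim that its stabilizer $W_u$ is generated by reflections. Multiplying $u$ by a central element, we may assume for this that $G$ is semisimple. Then $\bA/W$ is smooth, and the claim follows from the Chevalley--Shephard--Todd theorem.

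Now fix a chamber $D$ of $W_u$ in $X_*(\bA)\otimes\R$. Since $W_u$ is simply transitive on its chambers, for each $\sigma\in\Gamma_K$ there is a unique $w_\sigma\in W(\overline K)$ with $w_\sigma\sigma(u)=u$ and $w_\sigma\sigma(D)=D$. By uniqueness $(w_\sigma)$ is a cocycle, and $u$ is a $K$-point of the corresponding twist of $\bA$.
\end{proof}

\subsection{The Coxeter torsor}\label{subsec:cox}
Suppose that $G$ is semisimple. Then $G$ is the direct product of its minimal $\theta$-stable normal connected $k$-subgroups, and all the objects above decompose accordingly. We call $(G,\theta)$ \emph{indecomposable} if there is only one factor and $\theta\neq1$. In this case $W(\kb)$ is a product of irreducible Weyl groups which are permuted transitively by $\Gamma_k$. Let $h\geq2$ be their common Coxeter number.

Fix homogeneous free generators $f_1,\dots,f_r$ of $k[\p]^H$. Their degrees satisfy $2\leq d_i\leq h$. A Coxeter element has a regular eigenvector whose eigenvalue has order $h$ \cite{Kos59}, and the $f_i$ with $d_i<h$ vanish on it. So the affine space defined in $\cc$ by the vanishing of these $f_i$ meets the regular locus, and it has a regular $k$-point $c_0$.

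\begin{definition}
Let $c(t)\in\cc(F)$ be the point with coordinates $tf_i(c_0)$. The \emph{Coxeter torsor} $\Ecox$ is the fiber of $\ba\to\cc$ over $c(t)$.
\end{definition}

The points of $\Ecox$ are the vectors $t^{1/h}v$ with $v\in\ba(\kb)$ over $c_0$. Hence a generator of the inertia subgroup $I\subseteq\Gamma_F$ acts on $\Ecox$ through an element $w$ with $wv=\zeta v$, where $\zeta$ has order $h$. By \cite[Th.~4.2]{Spr74}, $w$ is conjugate to a Coxeter element.

\section{Existence of rational points in closed orbits}\label{sec:existence}

By Prop.~\ref{prop:types}, Th.~\ref{th:A} is equivalent to Th.~\ref{th:nilpotent} below. In the three lemmas that precede it, $G$ is semisimple and $S$ is a maximal $k$-split torus of $H$. An anisotropic reductive $k$-group stays anisotropic over $F$, because its varieties of parabolic subgroups are projective. Thus $S_F$ is a maximal split torus of $H_F$. We write $\p_\beta$ for the weight spaces of $S$ in $\p$.

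\begin{lemma}\label{lem:smooth}
Assume that $\chi$ is smooth at some nilpotent element $e\in\p(k)$. Then $\chi$ has a section over $k$, and $\p(k)$ contains a regular nilpotent element.
\end{lemma}

\begin{proof}
We may assume that $\p\neq0$. The first assertion is the usual construction of a Kostant section. Let $\lambda$ be the cocharacter of a normal triple containing $e$. The action $z\cdot x=z^2\lambda(z)^{-1}x$ of $\Gm$ on $\p$ fixes $e$, and induces on $\cc$ an action with positive weights. Let $V$ be a stable complement to the kernel of $d_e\chi$. The map $e+V\to\cc$ is an equivariant map between affine spaces with positive weights, and it is \'etale at the fixed point. Hence it is an isomorphism.

For the second assertion we pass from a smooth rational point to an open orbit over a large field, as is done for wonderful varieties in \cite{ACF14,MJT21}. The point $e$ is a smooth $k$-point of $\chi^{-1}(0)$. By the implicit function theorem, the $F$-points are Zariski dense in the component through $e$. So there is a regular nilpotent $e_1\in\p(F)$. After conjugating $e_1$ by $H(F)$, the cocharacter $\lambda_1$ of a normal triple containing it takes values in $S_F$, and is therefore defined over $k$. The weight $2$ space of $\lambda_1$ in $\p$ is then a $k$-subspace consisting of nilpotent elements. Its regular elements form an open subset, which contains $e_1$, and so has a $k$-point.
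\end{proof}

\begin{lemma}\label{lem:building}
Assume that $(G,\theta)$ is indecomposable and that $\Ecox$ occurs. Then there are $\eta\in X_*(S)\otimes\R$ and
\[ x=\sum_{\beta,j}t^jx_{\beta,j}\in\p(F),\qquad x_{\beta,j}\in\p_\beta(k),\]
such that $\chi(x)=c(t)$ and
\begin{enumerate}
\item $\beta(\eta)+j\geq1/h$ whenever $x_{\beta,j}\neq0$;
\item $|\beta(\eta)|\leq1$ for every weight $\beta$ of $S$ in $\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(We refer to \cite{KP23} for buildings and Moy--Prasad lattices. Valuations are normalized so that $t$ has valuation $1$.)

By \eqref{eq:regular} there is a semisimple $x\in\p(F)$ with $\chi(x)=c(t)$. Then $t^{-1/h}x$ lies over $c_0$. Choose a finite Galois extension $F'/F$, with field of constants $k'$, which splits $G$, contains $t^{1/h}$, and is such that $t^{-1/h}x=g\cdot v$ with $g\in H(F')$ and $v\in\p(k')$. Let $o$ be the point of the building of $G_{F'}$ given by the constant group scheme. Consider the set
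\[\Omega=\{y\ |\ x\in\g(F')_{y,1/h}\}\]
of points of this building. It contains $g\cdot o$. It is closed and convex, since it is defined by affine inequalities in each apartment. It is stable under $\Gal(F'/F)$, and also under $\theta$ because $\theta(x)=-x$. By the Bruhat--Tits fixed point theorem, $\Omega$ contains a point $y$ fixed by $\Gal(F'/F)$ and by $\theta$.

As the residue characteristic is zero, the points fixed by $\Gal(F'/F)$ form the building of $G_F$ \cite{Pra01}, and those which are also fixed by $\theta$ form the enlarged building of $H_F$ \cite{PY02}. The latter is covered by the $H(F)$-translates of the apartment $o+X_*(S)\otimes\R$. After conjugating $x$, we may assume that $y$ lies in this apartment. The condition $y\in\Omega$ then reads as (i), for some $\eta$.

Conjugating $x$ by $\lambda(t)$, with $\lambda\in X_*(S)$, replaces $\eta$ by $\eta-\lambda$ in (i). So we may assume that $\eta$ has minimal length in $\eta+X_*(S)$ for the Killing form $(\ ,\ )$.

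Let $\beta\neq0$ be a weight of $S$ in $\p$. A non-zero $u\in\p_\beta(k)$ is nilpotent, and it belongs to a normal triple with $u^-\in\p_{-\beta}(k)$. The cocharacter $\beta^\vee$ of this triple commutes with $S$, so it lies in $X_*(S)$ by maximality of $S$. We have $\beta(\beta^\vee)=2$. Moreover $([u,u^-],z)=\beta(z)(u,u^-)$ for $z\in\mathrm{Lie}(S)$, so $\beta^\vee$ is orthogonal to $\ker\beta$. Hence $\beta(\eta)=2(\eta,\beta^\vee)/(\beta^\vee,\beta^\vee)$, and the inequalities $\|\eta\pm\beta^\vee\|\geq\|\eta\|$ give (ii).
\end{proof}

The leading term of $x$ is an analogue of Kostant's cyclic element \cite{Kos59}. We now extract a nilpotent element from it.

\begin{lemma}\label{lem:cyclic}
Under the assumptions of Lem.~\ref{lem:building}, the morphism $\chi$ is smooth at some nilpotent element of $\p(k)$.
\end{lemma}

\begin{proof}
Grade $\p$ by giving $\p_\beta$ the degree $\beta(\eta)$. If $\beta(\eta)+j=1/h$, then $j\in\{0,1\}$ by Lem.~\ref{lem:building}~(ii). So the sum of the terms of $x$ for which equality holds in Lem.~\ref{lem:building}~(i) is $e+te'$, where $e\in\p(k)$ has degree $1/h$ and $e'\in\p(k)$ has degree $1/h-1$. In particular, $e$ is nilpotent.

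Since $f_i$ is $S$-invariant, the weights $\beta$ in each term of the multilinear expansion of $f_i(x)$ add up to zero. Such a term has order at least $d_i/h$ in $t$, with equality exactly when all its factors come from $e+te'$. Thus $f_i(e+te')$ is the term of order $d_i/h$ of $f_i(x)=tf_i(c_0)$. Recall that $f_i(c_0)=0$ when $d_i<h$. Putting $t=1$, we see that $x_0=e+e'$ satisfies $\chi(x_0)=c_0$.

As $c_0$ is regular, $x_0$ is regular and semisimple. Hence the gradients $\nabla f_i(x_0)\in\p$, taken with respect to the Killing form, are linearly independent. By invariance of the $f_i$ they commute with $x_0$. They therefore lie in the Lie algebra of a maximal $\theta$-split torus, and all their linear combinations are semisimple.

Let $f$ be a non-zero linear combination of the $f_i$ of a given degree $d$. The part of $\nabla f(e+e')$ which is homogeneous of degree $m$ in $e'$ has degree $(d-1)/h-m$ in $\p$. This is negative for $m\geq1$, because $d\leq h$. If $\nabla f(e)$ were zero, then $\nabla f(x_0)$ would be a sum of elements of negative degree, hence nilpotent. This is impossible, since it is semisimple and non-zero. So $\nabla f(e)$ is non-zero, and it has degree $(d-1)/h$. Distinct values of $d$ give distinct degrees, so the $\nabla f_i(e)$ are linearly independent.
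\end{proof}

\begin{theorem}\label{th:nilpotent}
Every $W$-torsor over every extension of $k$ occurs if and only if $\p(k)$ contains a regular nilpotent element. If $G$ is semisimple and $(G,\theta)$ is indecomposable, this is the case if and only if $\Ecox$ occurs.
\end{theorem}

\begin{proof}
The first two conditions depend only on the derived group of $G$, and can be tested factor by factor. So we may assume that $G$ is semisimple and that $(G,\theta)$ is indecomposable.

Suppose that $\p(k)$ contains a regular nilpotent element. Then $\chi$ is smooth at this element, so $\chi$ has a section by Lem.~\ref{lem:smooth}. Let $E$ be a $W$-torsor over $K$. The twist of $\ba$ by $E$ is a $K$-vector space, so it has a regular $K$-point. The image of this point in $\cc(K)$ lifts to $\p(K)$ and has fiber $E$. Hence $E$ occurs by \eqref{eq:regular}.

If every torsor occurs, then so does $\Ecox$. Finally, if $\Ecox$ occurs, then Lem.~\ref{lem:cyclic} and Lem.~\ref{lem:smooth} provide a regular nilpotent element in $\p(k)$.
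\end{proof}

\begin{example}\label{ex2}
In Example~\ref{ex1}, the kernels of the powers of a regular nilpotent self-adjoint operator form a complete flag equal to its orthogonal. Conversely, a Jordan block is self-adjoint for any multiple of the antidiagonal form. So the conditions of Th.~\ref{th:A} hold if and only if $q$ has Witt index $\lfloor n/2\rfloor$. By contrast, the trivial torsor occurs for every $q$, because $q$ can be diagonalized.
\end{example}

\begin{example}
Let $G_1$ be a simply-connected semisimple $k$-group and let $l$ be a quadratic \'etale $k$-algebra. Let $G$ be the Weil restriction of $(G_1)_l$, with its Galois involution. Then $H=G_1$ and $\p$ is its adjoint representation. So the conditions of Th.~\ref{th:A} hold if and only if $G_1$ is quasi-split. For $l=k\times k$ we recover the theorem of Steinberg and Kottwitz for semisimple classes.
\end{example}

\section{The obstruction for pure inner forms}\label{sec:obstruction}

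\textbf{In this section, except in Example~\ref{ex:sharp}, the involution $\theta$ is quasi-split.} Let $Z$ be the center of $G$, let $Z'=Z\cap X$, and let $N=\tau^{-1}(Z)$. Then $\tau\colon N\to Z'$ is a surjective homomorphism with kernel $H$, and $N/Z=(G_{\mathrm{ad}})^\theta$. By \S~\ref{subsec:orbits}, $Z'=Z\cap A$ for every maximal $\theta$-split torus $A$.

For $x\in\p$ we have $\dim G\cdot x=2\dim H\cdot x$ \cite{KR71}. Since $\theta$ is quasi-split, the regular elements of $\p$ are therefore regular in $\g$. The centralizer of a principal triple in $G_{\mathrm{ad}}$ is trivial, so the normal triples with $e$ regular form a torsor under $N/Z$. Twisting $(G,\theta)$ by this torsor gives a pair $(G^*,\theta)$ which has such a triple $p^*$ over $k$. We identify $G$ and $G^*$ over $\kb$, and we write $\sigma(g)$ for the Galois action of $G^*$. The Galois action of $G$ is then $\inn(n_\sigma)\circ\sigma$ for a cochain $n\colon\Gamma_k\to N(\kb)$ with $n_1=1$.

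\begin{notation}
For a cochain $d$ we write $\partial d(\sigma,\rho)=d_\sigma\,\sigma(d_\rho)\,d_{\sigma\rho}^{-1}$, and for an element $b_0$ we write $\partial b_0(\sigma)=b_0^{-1}\sigma(b_0)$. Let $\tau\colon B\to C$ be a homomorphism of commutative $K$-groups. Then $H^2(K,B\to C)$ is the group of pairs $(z,b)$, where $z$ is a $2$-cocycle in $B$ and $b$ is a $1$-cochain in $C$ with $\partial b=\tau z$, modulo the pairs $(\partial d,\tau d\cdot\partial b_0)$. If $\tau$ is surjective, then this group is $H^2(K,\ker\tau)$, and the factor $\partial b_0$ can be absorbed in $d$.
\end{notation}

\begin{definition}\label{def:Delta}
We denote by $\Delta\in H^2(k,Z\to Z')$ the class of $(z,b)=(\partial n,\tau n)$.
\end{definition}

This class does not change if $n$ is multiplied by a central cochain, or if $n_\sigma$ is replaced by $g^{-1}n_\sigma\sigma(g)$ with $g\in N(\kb)$. So it depends only on $(G,\theta)$. When $X$ is a semisimple group, $\Delta$ is its Tits class, up to the usual sign convention.

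A cochain $\xi$ in $H$ is a cocycle for the Galois action of $G$ exactly when $\partial(\xi n)=\partial n$. Hence the pure inner forms over $K$ are given by the actions $\inn(d_\sigma)\circ\sigma$, where $d\colon\Gamma_K\to N(\overline K)$ satisfies
\begin{equation}\label{eq:pure}
(\partial d,\tau d)=(z,b).
\end{equation}

\begin{lemma}\label{lem:Delta}
We have $\Delta=0$ if and only if some pure inner form over $k$ has a regular nilpotent element defined over $k$.
\end{lemma}

\begin{proof}
Suppose that $(z,b)=(\partial u,\tau u\cdot\partial b_0)$ with $u$ central and $b_0\in Z'(\kb)$. Choose $g\in N(\kb)$ with $\tau(g)=b_0$. Then $d_\sigma=u_\sigma g^{-1}\sigma(g)$ satisfies \eqref{eq:pure}, and it defines a form isomorphic to $(G^*,\theta)$.

Conversely, suppose that the form defined by a solution $d$ of \eqref{eq:pure} has a regular nilpotent element over $k$, hence a normal triple $p$ over $k$ containing it. Write $p^*=g\cdot p$ with $g\in N(\kb)$. Then $u_\sigma=gd_\sigma\sigma(g)^{-1}$ fixes $p^*$, so it is central, and $(z,b)=(\partial u,\tau u\cdot\partial\tau(g))$.
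\end{proof}

Let $a\in\Q(K)$ be regular. By Th.~\ref{th:A} applied to $G^*$, it has a semisimple lift $x^*\in G^*(K)$. The centralizer of $x^*$ is a $\theta$-stable maximal $K$-torus $T$ of $G^*$. The torus $A=\tau(T)$ is maximal $\theta$-split of type $E_a$, and the stabilizer of $x^*$ is $M_a=T^\theta$. The inclusions $Z\subseteq T$ and $Z'\subseteq A$ send $\Delta$ to a class
\[\Delta_a\in H^2(K,T\to A)=H^2(K,M_a).\]

\begin{proposition}\label{prop:formula}
A regular point $a\in\Q(K)$ lifts weakly if and only if $\Delta_a=0$.
\end{proposition}

\begin{proof}
Let $x$ be a semisimple lift of $a$ which is rational for a solution $d$ of \eqref{eq:pure}. Write $x^*=gxg^{-1}$ with $g\in H(\overline K)$. Then $gd_\sigma\sigma(g)^{-1}$ is another solution of \eqref{eq:pure}. It centralizes $x^*$, so it takes values in $T$, and $\Delta_a=0$.

Conversely, if $\Delta_a=0$, then \eqref{eq:pure} has a solution $d$ with values in $T$. It takes values in $N$, because $\tau d=b$ is central. The point $x^*$ is rational for the pure inner form that $d$ defines.
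\end{proof}

It remains to show that no information is lost in passing from $\Delta$ to the classes $\Delta_a$.

\begin{proposition}\label{prop:injective}
Assume that $G$ is semisimple and that $(G,\theta)$ is indecomposable. If $\Ecox$ occurs weakly, then $\Delta=0$.
\end{proposition}

\begin{proof}
As in the proof of Prop.~\ref{prop:types}, choose a regular $a\in\Q(F)$ with $E_a\simeq\Ecox$. Let $A\subseteq T$ be as above. By \eqref{eq:regular} and Prop.~\ref{prop:formula} we have $\Delta_a=0$.

A chamber of $A$ determines a basis of the root system of $T$, and $-\theta$ permutes this basis. The simple reflections of $W$ act on $T$ as the longest elements attached to the orbits of $-\theta$. We distinguish two cases.

\emph{Case 1: no orbit consists of two adjacent roots.} Each of these longest elements is then the product of the simple reflections in its orbit. So a Coxeter element of $W$ is a Coxeter element for $(G,T)$. By \S~\ref{subsec:cox}, a generator of $I$ acts on $X_*(T)$ by such an element $w$. For a suitable basis and ordering, the images of the fundamental weights under $1-w$ are expressed in the simple roots by a unitriangular matrix. As $G$ is simply-connected, $(1-w)X^*(T)$ is therefore the root lattice. Hence $T^w=Z$, and $w$ has no non-zero fixed vector in $X_*(T)\otimes\R$.

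It follows that the $I$-fixed elements of $T(\overline F)=X_*(T)\otimes\overline F{}^\times$ have valuation zero. Reduction modulo the maximal ideal gives a homomorphism
\[ \mathrm{red}\colon T(\overline F)^I\to(X_*(T)\otimes\kb^\times)^w=Z(\kb).\]
It is $\Gamma_k$-equivariant, commutes with $\theta$, is the identity on $Z$, and maps $A(\overline F)^I$ into $Z\cap A=Z'$.

Since $\Delta_a=0$, there is a solution $d\colon\Gamma_F\to T(\overline F)$ of \eqref{eq:pure}. The cochains $z$ and $b$ are inflated from $\Gamma_k$, and they equal $1$ as soon as one argument lies in $I$. In particular, the restriction of $d$ to $I$ is a cocycle. The maximal unramified extension of $F$ has cohomological dimension $1$, so $H^1(I,T)=0$. Thus $d$ agrees on $I$ with $\partial u$ for some $u\in T(\overline F)$. Put $d'=d/\partial u$ and $b_0=\tau(u)$. Then $d'$ is trivial on $I$ and
\begin{equation}\label{eq:descent}
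(z,b)=(\partial d',\tau d'\cdot\partial b_0).
\end{equation}
Restricting the second component to $I$ shows that $b_0$ is fixed by $I$. For $\iota\in I$, the equalities $z(\sigma,\iota)=z(\iota,\sigma)=1$ give $d'_{\sigma\iota}=d'_\sigma$ and $d'_{\iota\sigma}=\iota(d'_\sigma)$. So $d'$ factors through $\Gamma_k$ and takes values in $T(\overline F)^I$. Applying $\mathrm{red}$ to \eqref{eq:descent} now gives $\Delta=0$.

\emph{Case 2: some orbit consists of two adjacent roots.} Then $(G,H)$ is over $\kb$ a product of copies of $(\SL_{2m+1},\mathrm{S}(\GL_m\times\GL_{m+1}))$, permuted transitively by $\Gamma_k$. The group $Z$ has odd order and is fixed by $\theta$, so $Z'=1$ and $N=H$. Hence $\Delta\in H^2(k,Z)$ comes from $H^1(k,H/Z)$, where $H$ carries the Galois action of $G^*$. The group $Z$ embeds in the torus $C=H/[H,H]$, because $m$ is prime to $2m+1$. So $\Delta$ comes from $H^1(k,C/Z)$. This group is killed by $2$, since $C/Z$ is a Weil restriction of a one-dimensional torus. As $Z$ has odd order, $\Delta=0$.
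\end{proof}

\begin{proof}[Proof of Th.~\ref{th:B}]
The first assertion is Prop.~\ref{prop:formula}. Conditions (iii) and (iv) are equivalent by Lem.~\ref{lem:Delta}, and clearly (iv) $\Rightarrow$ (i) $\Rightarrow$ (ii). If (ii) holds, then every torsor occurs weakly by Prop.~\ref{prop:types}. Applying Prop.~\ref{prop:injective} to each indecomposable factor of $(G,\theta)$ gives (iii).
\end{proof}

\begin{example}
In Example~\ref{ex1}, the pure inner forms correspond to the quadratic forms with the same dimension and discriminant as $q$. By Example~\ref{ex2} and Lem.~\ref{lem:Delta}, we have $\Delta=0$ if and only if $n$ is odd or $(-1)^{n/2}\det q$ is a square.
\end{example}

\begin{example}
Let $l/k$ be a quadratic field extension and let $V_1,V_2$ be hermitian spaces of the same dimension. Let $G=\mathrm{SU}(V_1\perp V_2)$ and $H=\mathrm{S}(\mathrm{U}(V_1)\times\mathrm{U}(V_2))$. Over $\kb$, an element of $\p$ is a pair of square matrices. If it is regular nilpotent, then exactly one of them is invertible. For a $k$-point of any pure inner form, the two matrices are adjoint up to sign, so they have the same rank. Hence $\Delta\neq0$, and the generic orbit has no rational point in any pure inner form.
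\end{example}

\begin{example}\label{ex:sharp}
Let $D$ be a quadratic field extension or a quaternion division algebra over $k$, with norm form $\nu$. Let $G$ be the unitary group of the hermitian form $\langle1,1\rangle$ over $D$, and let $\theta$ be conjugation by $\mathrm{diag}(1,-1)$. Then $\p\simeq D$ and $\chi=\nu$. The pure inner forms over $K$ correspond to the hermitian forms $\langle\lambda_1,\lambda_2\rangle$, and they replace $\nu$ by an arbitrary non-zero multiple. So every point of $\cc(K)$ lifts weakly. By \eqref{eq:regular} and Prop.~\ref{prop:types}, every point of $\Q(K)$ lifts weakly as well. However, $\nu$ is anisotropic, so no pure inner form over $k$ has a non-zero nilpotent element. In the first case $\theta$ is quasi-split but $G$ is not semisimple. In the second, $G$ is semisimple and simply-connected but $\theta$ is not quasi-split.
\end{example}

\end{document}
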